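\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\renewcommand{\subset}{\subseteq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\Sc}{\mathscr{S}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Homomorphism counts from topological graph classes]{Homomorphism counts from linkless graphs and other topological classes}
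\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of graphs is homomorphism distinguishing closed if the homomorphism counts from its members determine the count from no other graph. Planar graphs have this property (Roberson, 2022), but minor-closed and union-closed classes in general do not (Kristj\'ansson, 2026). We prove it for linklessly embeddable graphs, for every level of the van der Holst--Pendavingh hierarchy, and for the projective plane and the torus. We also show that it fails for string graphs.
\end{abstract}

\maketitle
\section*{Introduction}

This article deals with the information carried by homomorphism counts. Two graphs are \emph{homomorphism indistinguishable} over a class~$\Fc$ if every member of~$\Fc$ has equally many homomorphisms to both. For the class of all graphs, this relation is isomorphism \cite{Lov67}. Bounded treewidth gives the Weisfeiler--Leman equivalences \cite{Dvo10}. The theory of graph categories and quantum groups provides two further examples: planar graphs give quantum isomorphism \cite{MR20}, and string graphs give its oracularized version \cite{KKSZ26}.

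To compare such relations, one needs to know which counts they preserve. The class~$\Fc$ is called \emph{homomorphism distinguishing closed} if its relation preserves the count from no graph outside~$\Fc$. Roberson \cite{Rob22} conjectured that this holds whenever $\Fc$ is closed under minors and disjoint unions, and he proved it for planar graphs. It was later confirmed for graphs of bounded treewidth \cite{Neu24}, for $K_5$-minor-free graphs, and for several other classes; see \cite{NS26}.

The general conjecture was recently disproved by Kristj\'ansson \cite{Kri26b}. Its weak form, which says that a proper minor-closed class never determines all graphs up to isomorphism, is true \cite{KMN26}. It therefore has to be decided class by class whether Roberson's prediction is correct, and the problem of finding natural conditions that guarantee it is raised in \cite{DMR26,KMN26}.

Our aim is to decide this for the standard topological generalizations of planarity. The first of them is linkless embeddability in~$\R^3$. Disjoint unions of paths, outerplanar graphs, planar graphs and linklessly embeddable graphs form the first four levels of an infinite hierarchy, defined by the parameter~$\sigma$ of van der Holst and Pendavingh \cite{HP09}. To our knowledge, no level above the planar one was known to be closed. The article has a combinatorial part (Sect.~\ref{sec.prelimhom},~\ref{sec.parity}) and a topological part (Sect.~\ref{sec.prelimtop}--\ref{sec.string}), each beginning with preliminaries.

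In Section~\ref{sec.prelimhom}, we fix the notation. In Section~\ref{sec.parity}, we restate Roberson's oddomorphism criterion in terms of chains modulo two, which leads to the notion of a \emph{parity minor}. Section~\ref{sec.prelimtop} collects the topological results that we use. In Section~\ref{sec.closed}, we show that $\sigma$ is monotone under parity minors and obtain our main result.

\begin{customthm}{A}[Theorems \ref{T.linkless}, \ref{T.sigma}]
The class of linklessly embeddable graphs is homomorphism distinguishing closed. More generally, so is the class of graphs with $\sigma\le k$ for every $k\ge1$.
\end{customthm}

In the same section, we treat the class $\Ec_\Sigma$ of graphs whose components embed in a closed surface~$\Sigma$. Classes of bounded genus were studied in \cite{NS26}. Our argument here extends the Hanani--Tutte proof of the planar case given in \cite[Sect.~3]{KMN26}.

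\begin{customthm}{B}[Theorem \ref{T.surf}]
If $\Sigma$ is the projective plane or the torus, then $\Ec_\Sigma$ is homomorphism distinguishing closed. For arbitrary closed surfaces $\Sigma$ and~$\Sigma'$, indistinguishability over $\Ec_\Sigma$ implies indistinguishability over $\Ec_{\Sigma'}$ if and only if $\Ec_{\Sigma'}\subset\Ec_\Sigma$.
\end{customthm}

We do not decide whether $\Ec_\Sigma$ is closed for the remaining surfaces. The same question for $K_t$-minor-free graphs with $t\ge6$ also stays open.

Finally, Section~\ref{sec.string} shows that a topological definition alone does not suffice, even when the class comes from a graph category.

\begin{customthm}{C}[Theorem \ref{T.string}]
The class of string graphs is not homomorphism distinguishing closed. Its closure contains a graph on $21$ vertices that is not a string graph.
\end{customthm}

\section{Preliminaries: Homomorphism counts and their closure}
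\label{sec.prelimhom}

\subsection{Graphs and chains}
Graphs are finite and simple. The only exception is the pair of auxiliary graphs in Definition~\ref{D.target}, which have loops. A set $U\subset V(F)$ is called \emph{connected} if it is non-empty and the induced subgraph $F[U]$ is connected. Two edges are \emph{independent} if they have no common end.

We identify sets of vertices and sets of edges with vectors over~$\Z_2$, so addition means symmetric difference. The \emph{boundary} $\partial J$ of a set of edges~$J$ is the set of vertices incident with an odd number of edges of~$J$. It contains an even number of vertices from each component of the graph.

\subsection{Homomorphism indistinguishability}
We write $\hom(F,G)$ for the number of homomorphisms $F\to G$. For the categorical product, we have
\begin{equation}
\label{eq.prod}
\hom(F,G\times G')=\hom(F,G)\hom(F,G').
\end{equation}
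The product has no loops as soon as one of the factors has none.

\begin{defn}[\cite{Rob22}]
Let $\Fc$ be a class of graphs. We write $G\equiv_\Fc G'$ if $\hom(F,G)=\hom(F,G')$ for all $F\in\Fc$. The \emph{closure} $\cl(\Fc)$ consists of all graphs~$H$ such that $G\equiv_\Fc G'$ implies $\hom(H,G)=\hom(H,G')$. The class is \emph{homomorphism distinguishing closed} if $\cl(\Fc)=\Fc$.
\end{defn}

Thus, $\equiv_\Fc$ implies $\equiv_{\Fc'}$ exactly when $\Fc'\subset\cl(\Fc)$.

\section{Parity minors}
\label{sec.parity}

This section contains a version of \cite[Theorem~3.13]{Rob22} in which edge contractions are built in. We include the short proof, since this is the form needed for the topological arguments.

\subsection{Parity models}

\begin{defn}
A \emph{parity model} of a graph $H$ in a graph $F$ consists of
\begin{enumerate}
\item pairwise disjoint sets $X_v\subset V(F)$ for $v\in V(H)$,
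\item subsets $T_v\subset X_v$ of odd size,
\item for every edge $e=uv$ of~$H$, a set $J_e$ of edges of $F[X_u\cup X_v]$ such that $\partial J_e=T_u+T_v$.
\end{enumerate}
If such a model exists, we call $H$ a \emph{parity minor} of~$F$. For $U\subset V(H)$, we denote $X_U:=\bigcup_{v\in U}X_v$.
\end{defn}

Every minor is a parity minor. Indeed, let $X_v$ be the branch sets, let $T_v$ consist of a single vertex of~$X_v$, and let $J_e$ be a path.

\begin{rem}
An oddomorphism $F\to H$ in the sense of \cite{Rob22} gives a parity model, where $X_v$ are the fibres and $T_v$ their odd vertices. A parity model is in turn a special kind of homological minor in the sense of Wagner \cite{Wag11}. Parity minors need not be minors \cite{Kri26a}, so excluded minor characterizations do not by themselves imply the results of Section~\ref{sec.closed}.
\end{rem}

\begin{lem}
\label{L.odd}
Consider a parity model of $H$ in~$F$ and a connected set $U\subset V(H)$. Let $A$ be the vertex set of a component of $F[X_U]$. Then the parity of $|A\cap T_v|$ is the same for all $v\in U$. Let us call $A$ \emph{odd} if this number is odd. Then the following holds.
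\begin{enumerate}
\item The number of odd components of $F[X_U]$ is odd.
\item If $U\subset U'$ with $U'$ connected, then a component of $F[X_{U'}]$ is odd if and only if it contains an odd number of odd components of $F[X_U]$.
\item Every component of $H$ is a parity minor of some component of~$F$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e=uv$ be an edge of $H[U]$. Then $J_e$ lies in $F[X_U]$, so $\partial J_e=T_u+T_v$ meets~$A$ in an even number of vertices. Since $U$ is connected, the parity of $|A\cap T_v|$ does not depend on~$v$. Items (1) and~(2) follow by counting the elements of~$T_v$ for one fixed $v\in U$. For~(3), let $U$ be the vertex set of a component of~$H$ and restrict the model to an odd component of $F[X_U]$.
\end{proof}

\subsection{A pair of target graphs}
The following is a variant of the construction of Cai, F\"urer and Immerman \cite{CFI92}. We denote by $E(v)$ the set of edges incident with~$v$.

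\begin{defn}
\label{D.target}
Let $H$ be a connected graph with a chosen vertex~$v_0$ and let $i\in\Z_2$. The graph~$H_i$ has a vertex~$\infty$ and the vertices
$$(v,s),\qquad v\in V(H),\quad s\in\Z_2^{E(v)},\quad\sum_{e\in E(v)}s_e=i\,\delta_{vv_0}.$$
Every vertex carries a loop and $\infty$ is adjacent to all vertices. Two distinct vertices $(u,s)$, $(v,t)$ are adjacent if $u\neq v$ and either $uv\notin E(H)$ or $s_{uv}=t_{uv}$.
\end{defn}

\begin{prop}
\label{P.target}
For every graph $F$, we have $\hom(F,H_0)\ge\hom(F,H_1)>0$. The first inequality is strict if and only if $H$ is a parity minor of~$F$.
\end{prop}
\begin{proof}
The constant map with value $\infty$ shows positivity. A map $V(F)\to V(H_i)$ defines disjoint sets $X_v\subset V(F)$ consisting of the vertices whose image has first coordinate~$v$. Fix these sets. The homomorphisms that induce them are the solutions of the following linear system in the unknowns $s_{a,e}$, where $a\in X_v$ and $e\in E(v)$:
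\begin{align}
\label{eq.vert}
\sum_{e\in E(v)}s_{a,e}&=i\,\delta_{vv_0}&&\text{for $v\in V(H)$, $a\in X_v$,}\\
\label{eq.edge}
s_{a,e}+s_{b,e}&=0&&\text{for $e=uv\in E(H)$, $ab\in E(F[X_u\cup X_v])$.}
\end{align}
For $i=0$ the system is homogeneous. For $i=1$ it has the same left-hand sides, so it has either equally many solutions or none. This proves the inequality, which is strict exactly when the system with $i=1$ is inconsistent for some choice of the sets~$X_v$.

Inconsistency means that some of the equations add up to $0=1$. A selection of equations is given by sets $T_v\subset X_v$ for~\eqref{eq.vert} and by sets of edges $J_e$ for~\eqref{eq.edge}. The left-hand sides cancel if and only if $\partial J_e=T_u+T_v$ for all $e=uv$. The right-hand sides add up to $|T_{v_0}|$. As boundaries have even size and $H$ is connected, the first condition forces all $|T_v|$ to have the same parity. Hence the selections giving $0=1$ are precisely the parity models.
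\end{proof}

\subsection{Closed classes}

\begin{cor}
\label{C.closed}
Let $\Fc$ be a class of graphs and let $K\in\cl(\Fc)$. Then every component of~$K$ is a parity minor of a member of~$\Fc$. In particular, a class closed under parity minors and disjoint unions is homomorphism distinguishing closed.
\end{cor}
\begin{proof}
Suppose that a component $H$ of $K$ is a parity minor of no member of~$\Fc$. Put $m:=|V(K)|$ and consider the simple graphs $G_i:=H_i\times K_m$. By \eqref{eq.prod} and Proposition~\ref{P.target}, we have $G_0\equiv_\Fc G_1$. On the other hand, $H$ is a minor of~$K$ and $\hom(K,K_m)>0$, so $\hom(K,G_0)>\hom(K,G_1)$.
\end{proof}

\section{Preliminaries: Spatial graphs, surfaces, and the parameter $\sigma$}
\label{sec.prelimtop}

All embeddings and drawings are piecewise linear.

\subsection{Linkless embeddings}
A graph is \emph{linklessly embeddable} if it has an embedding in~$\R^3$ in which any two disjoint cycles have linking number zero. Robertson, Seymour and Thomas proved that these are the graphs with no minor in the Petersen family. Every embedding of a graph with such a minor contains two cycles with odd linking number \cite{CG83,Sac83}. We use this in the following form.

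\begin{thm}[\cite{RST95}]
\label{T.RST}
A graph is linklessly embeddable if and only if it has an embedding in~$\R^3$ in which any two disjoint cycles have even linking number.
\end{thm}

\subsection{Hanani--Tutte theorems}
A drawing of a graph on a surface is \emph{even} if any two edges cross an even number of times. It is \emph{independently even} if this holds for any two independent edges.

\begin{thm}
\label{T.HT}
Let $\Sigma$ be a closed surface.
\begin{enumerate}
\item A graph with an even drawing on $\Sigma$ embeds in $\Sigma$ \cite{PSS09b}.
\item If $\Sigma$ is the projective plane \cite{PSS09a} or the torus \cite{FPS21}, then a graph with an independently even drawing on $\Sigma$ embeds in~$\Sigma$.
\end{enumerate}
\end{thm}

Item (2) does not hold for all surfaces \cite{FK19}.

\subsection{The index of an involution}
Let $D$ be a CW complex with an involution~$\tau$ that permutes the cells freely. Let $w\in H^1(D/\tau;\Z_2)$ be the class of the double cover $D\to D/\tau$. The \emph{index} $\ind D$ is the largest $n$ with $w^n\neq0$, and $\ind\emptyset=-1$. It has the following classical description by chains over~$\Z_2$, going back to Yang \cite{Yan54}. Denoting the augmentation by~$\varepsilon$, we have $\ind D\ge n$ if and only if there are chains $c_i\in C_i(D;\Z_2)$, $i=0,\dots,n$, with
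\begin{equation}
\label{eq.tower}
\varepsilon(c_0)=1,\qquad\partial c_i=c_{i-1}+\tau c_{i-1}\quad(i=1,\dots,n).
\end{equation}
Consequently, $\ind D\le\ind D'$ whenever there is a chain map $C_*(D;\Z_2)\to C_*(D';\Z_2)$ that commutes with~$\tau$ and preserves~$\varepsilon$. In particular, this holds if there is an equivariant continuous map $D\to D'$.

\subsection{The parameter of van der Holst and Pendavingh}
For a cell $\alpha$ of a CW complex~$K$, let $V(\alpha)$ be the vertex set of the smallest subcomplex containing~$\alpha$. Let $K[U]$ be the subcomplex formed by the cells with $V(\alpha)\subset U$. A \emph{closure} of a graph~$G$ is a CW complex $K$ with $1$-skeleton~$G$ such that $K[U]$ is contractible for every connected $U\subset V(G)$. (This notion is unrelated to $\cl$.) Its \emph{deleted product} $D(K)$ is the union of the cells $\alpha\times\beta$ with $V(\alpha)\cap V(\beta)=\emptyset$. The involution exchanges the two factors.

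A map $K\to\R^k$ in general position is \emph{even} if any two such cells with $\dim\alpha+\dim\beta=k$ have even intersection number. The parameter $\sigma(G)$ is the least $k\ge 0$ such that every closure of~$G$ has an even map to~$\R^k$.

\begin{thm}[{\cite{HP09}, see also \cite{KT22}}]
\label{T.HP}\leavevmode
\begin{enumerate}
\item A closure $K$ has an even map to $\R^k$ if and only if its van Kampen obstruction modulo two, that is, the class $w^k$ of $D(K)$, vanishes.
\item We have $\sigma(G)\le1,2,3,4$ if and only if $G$ is a disjoint union of paths, outerplanar, planar, linklessly embeddable, respectively.
\item We have $\sigma(K_n)=n-1$.
\end{enumerate}
\end{thm}

\section{Closed classes defined by topological conditions}
\label{sec.closed}

We begin with linkless embeddings and surfaces, where a parity model can be turned into an actual drawing. These two cases do not depend on Theorem~\ref{T.HP}.

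\subsection{Curves associated to a parity model}
\label{secc.curves}
Let $M$ be either $\R^3$ or a closed surface. Suppose that $F$ is embedded in~$M$ and fix a parity model of $H$ in~$F$. Choose distinct points $p_v\in M\setminus F$ for $v\in V(H)$. Join $p_v$ by an arc to each vertex of~$T_v$ and denote by $\Gamma_v$ the sum of these arcs. Since $|T_v|$ is odd, we have $\partial\Gamma_v=T_v+p_v$. So, for every edge $e=uv$ of~$H$, the chain
$$z_e:=J_e+\Gamma_u+\Gamma_v$$
has boundary $p_u+p_v$.

Regard the edges and arcs of $z_e$ as an abstract graph. Its only vertices of odd degree are $p_u$ and~$p_v$, so these lie in one component. Join $p_u$ to a vertex of each other component by a new arc taken twice. The resulting graph has an Euler trail from $p_u$ to~$p_v$. This trail is a curve $\gamma_e$ in~$M$ that equals $z_e$ as a chain modulo two.

We choose all the new arcs in general position with respect to each other, to~$F$, and to the points~$p_v$. The only vertices of~$F$ on $\gamma_e$ belong to $X_u\cup X_v$. Therefore, if $e$ and $f$ are independent, then $\gamma_e$ and $\gamma_f$ are disjoint for $M=\R^3$, and they meet only in transversal crossings if $M$ is a surface.

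\subsection{Linkless embeddings}

\begin{thm}
\label{T.linkless}
Every parity minor of a linklessly embeddable graph is linklessly embeddable. Consequently, the class of linklessly embeddable graphs is homomorphism distinguishing closed.
\end{thm}
\begin{proof}
Embed $F$ linklessly in $\R^3$ and consider a parity model of $H$ in~$F$. The curves $\gamma_e$ define a map $H\to\R^3$ under which disjoint cycles have disjoint images. A sufficiently small generic perturbation makes it an embedding and does not change the linking numbers of these images.

Take disjoint cycles $C,C'$ of~$H$. In the sum $\sum_{e\in E(C)}z_e$, every $\Gamma_v$ with $v\in V(C)$ appears twice. So, modulo two, the image of~$C$ equals $\sum_{e\in E(C)}J_e$. This is a set of edges of $F[X_{V(C)}]$ with empty boundary and hence a sum of cycles of that subgraph. In the same way, the image of~$C'$ is a sum of cycles of $F[X_{V(C')}]$. The two subgraphs are disjoint and the linking number modulo two is bilinear, so the images of $C$ and~$C'$ have even linking number. By Theorem~\ref{T.RST}, the graph $H$ is linklessly embeddable.

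The class is closed under disjoint unions, so Corollary~\ref{C.closed} applies.
\end{proof}

\subsection{Surfaces}

\begin{lem}
\label{L.surf}
If $F$ embeds in a closed surface~$\Sigma$, then every parity minor $H$ of~$F$ has an independently even drawing on~$\Sigma$.
\end{lem}
\begin{proof}
Perturb the curves $\gamma_e$ slightly, keeping their ends fixed, so that they are in general position and their interiors avoid the points~$p_v$. Remove self-crossings by local smoothing. This gives a drawing of~$H$, in which the number of crossings of independent edges $e,f$ has the same parity as for $\gamma_e,\gamma_f$. Let a dot denote the number of crossings modulo two. Since $J_e$ and $J_f$ are disjoint, this parity equals
$$z_e\cdot z_f=\sum_{v\in e}\Gamma_v\cdot J_f+\sum_{u\in f}\Gamma_u\cdot J_e+\sum_{v\in e,\;u\in f}\Gamma_v\cdot\Gamma_u.$$
Fix a linear order on $V(H)$. For a vertex $v$ and an edge $f$ not incident with it, put
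$$x(v,f):=\Gamma_v\cdot J_f+\sum_{u\in f,\;u>v}\Gamma_v\cdot\Gamma_u.$$
Then
\begin{equation}
\label{eq.cob}
z_e\cdot z_f=\sum_{v\in e}x(v,f)+\sum_{u\in f}x(u,e).
\end{equation}
Whenever $x(v,f)=1$, pull a thin finger of the edge~$f$ to the point~$p_v$ and pass it over this point. This changes the parity of the crossings of~$f$ with every edge incident with~$v$, and it changes no other parity. By~\eqref{eq.cob}, the resulting drawing is independently even.
\end{proof}

\begin{thm}
\label{T.surf}
Let $\Sigma$ and $\Sigma'$ be closed surfaces.
\begin{enumerate}
\item If $\Sigma$ is the projective plane or the torus, then $\Ec_\Sigma$ is closed under parity minors and homomorphism distinguishing closed.
\item Every graph of maximum degree at most three in $\cl(\Ec_\Sigma)$ belongs to~$\Ec_\Sigma$.
\item The relation $\equiv_{\Ec_\Sigma}$ implies $\equiv_{\Ec_{\Sigma'}}$ if and only if $\Ec_{\Sigma'}\subset\Ec_\Sigma$.
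\end{enumerate}
\end{thm}
\begin{proof}
Let $H$ be a component of a parity minor of a member of~$\Ec_\Sigma$. By Lemmas \ref{L.odd}(3) and~\ref{L.surf}, it has an independently even drawing on~$\Sigma$. Item~(1) now follows from Theorem~\ref{T.HT}(2) and Corollary~\ref{C.closed}.

Suppose that $H$ has maximum degree at most three. Then any two edges at a vertex are consecutive in the cyclic order around it. Exchanging them close to the vertex changes the parity of their crossings and affects no other pair. So, the drawing can be made even, and $H$ embeds in~$\Sigma$ by Theorem~\ref{T.HT}(1). Together with Corollary~\ref{C.closed}, this gives~(2).

In (3), one implication is trivial. For the other, suppose that a connected graph embeds in $\Sigma'$ but not in~$\Sigma$. In its embedding in~$\Sigma'$, replace every vertex of degree at least four by a small cycle around it. We obtain a connected graph $K\in\Ec_{\Sigma'}$ of maximum degree at most three that has the original graph as a minor. Hence $K\notin\Ec_\Sigma$ and, by~(2), $K\notin\cl(\Ec_\Sigma)$.
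\end{proof}

\subsection{The whole hierarchy}
For the higher levels, we first replace closures by a finite combinatorial object.

\begin{defn}
For a graph $G$, let $P(G)$ be the set of pairs $(U,W)$ of disjoint connected subsets of $V(G)$. We order it by inclusion in both coordinates and put $\tau(U,W):=(W,U)$. The same symbol denotes the order complex of this poset.
\end{defn}

The elements $(U,W)$ and $(W,U)$ are never comparable, so $\tau$ permutes the simplices freely.

\begin{lem}
\label{L.poset}
For every graph $G$, we have $\sigma(G)=\ind P(G)+1$.
\end{lem}
\begin{proof}
Let $K$ be any closure of $G$. By Theorem~\ref{T.HP}(1), it is enough to find equivariant maps between $P(G)$ and $D(K)$ in both directions.

To a simplex of $P(G)$ with greatest element $(U,W)$, assign the subcomplex $K[U]\times K[W]$ of $D(K)$. To a cell $\alpha\times\beta$ of $D(K)$, assign the subcomplex of $P(G)$ spanned by the elements below or equal to $(V(\alpha),V(\beta))$. This pair belongs to $P(G)$, because the smallest subcomplex containing a cell is connected. Both assignments are equivariant and monotone. Their values are contractible, by the definition of a closure in the first case and because they are cones in the second. Hence the maps can be constructed by induction over skeleta. We extend over one cell of each $\tau$-orbit inside its assigned subcomplex and use equivariance for the other cell.
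\end{proof}

A parity model does not give a map $P(H)\to P(F)$, since the sets $X_U$ need not be connected. It does give a chain map, obtained by summing over the odd components.

\begin{prop}
\label{P.mono}
If $H$ is a parity minor of $F$, then $\sigma(H)\le\sigma(F)$.
\end{prop}
\begin{proof}
Fix a parity model. Consider a simplex
$$s=\bigl((U_0,W_0)<\dots<(U_n,W_n)\bigr)$$
of $P(H)$. Let $A$ be an odd component of $F[X_{U_0}]$ and $B$ an odd component of $F[X_{W_0}]$. Denote by $A_i$ the component of $F[X_{U_i}]$ containing~$A$ and by $B_i$ the component of $F[X_{W_i}]$ containing~$B$. The sets $A_i$ and~$B_i$ are connected and disjoint, so $(A_0,B_0)\le\dots\le(A_n,B_n)$ in $P(F)$. We define
$$\Phi(s):=\sum_{A,B}\bigl((A_0,B_0),\dots,(A_n,B_n)\bigr),$$
where the sum runs over all such $A$ and~$B$. As usual, a sequence with a repeated element stands for zero; this convention is compatible with the boundary formula.

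The map $\Phi$ commutes with~$\tau$. By Lemma~\ref{L.odd}(1), the number of pairs $(A,B)$ is odd, so $\Phi$ preserves the augmentation.

It remains to check that $\Phi$ commutes with~$\partial$. Let $n\ge1$ and let $d_i$ denote the omission of the $i$-th entry. For $i\ge1$, applying $d_i$ to each term of the sum gives $\Phi(d_is)$ by definition. Now apply~$d_0$. A resulting sequence is determined by its first entry $(A_1,B_1)$. Its multiplicity is the number of odd components $A\subset A_1$ times the number of odd components $B\subset B_1$. By Lemma~\ref{L.odd}(2), this product is odd exactly when both $A_1$ and~$B_1$ are odd. So, we obtain $\Phi(d_0s)$.

Thus $\Phi$ carries any solution of~\eqref{eq.tower} in $P(H)$ to a solution in $P(F)$. Hence $\ind P(H)\le\ind P(F)$ and we conclude by Lemma~\ref{L.poset}.
\end{proof}

\begin{thm}
\label{T.sigma}
For every $k\ge1$, the class $\Sc_k:=\{G\mid\sigma(G)\le k\}$ is homomorphism distinguishing closed.
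\end{thm}
\begin{proof}
By Proposition~\ref{P.mono} and Corollary~\ref{C.closed}, it suffices to show that $\Sc_k$ is closed under disjoint unions. The complex $P(G\sqcup G')$ is the disjoint union of $P(G)$, $P(G')$, and two subcomplexes exchanged by~$\tau$. The latter consist of the pairs with one set in~$G$ and the other in~$G'$, and the class~$w$ vanishes on their quotient. So, by Lemma~\ref{L.poset}, $\sigma(G\sqcup G')\le\max\{\sigma(G),\sigma(G'),1\}$.
\end{proof}

\subsection{Consequences}

\begin{cor}
For every $k\ge1$, the relation $\equiv_{\Sc_{k+1}}$ is strictly finer than $\equiv_{\Sc_k}$. More precisely, the homomorphism counts from $\Sc_k$ determine the number of $n$-cliques if and only if $n\le k+1$.
\end{cor}
\begin{proof}
Combine Theorem~\ref{T.sigma} with $\sigma(K_n)=n-1$.
\end{proof}

For $k=3$, this relation is quantum isomorphism \cite{MR20}. The intersection of all these relations is isomorphism.

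We can also fix the targets and vary the source. Planarity can be decided from finitely many such counts \cite{CFLX22}. A test with two counts, based on closure under weak oddomorphisms, is given in \cite{Det26} for $K_{2,t}$-minor-free graphs. Our results provide tests of the same form.

\begin{cor}
Let $\Fc$ be the class of linklessly embeddable graphs, one of the classes $\Sc_k$ with $k\ge1$, or $\Ec_\Sigma$ for the projective plane or the torus. Then there are graphs $G_0$, $G_1$ such that
$$F\in\Fc\quad\Longleftrightarrow\quad\hom(F,G_0)=\hom(F,G_1)>0.$$
\end{cor}
\begin{proof}
By the graph minor theorem \cite{RS04}, the class has finitely many excluded minors $H^1,\dots,H^r$. They are connected, since $\Fc$ is closed under disjoint unions. As $\Fc$ is closed under parity minors, a graph belongs to~$\Fc$ exactly when no $H^j$ is its parity minor. A proper minor-closed class has bounded chromatic number; let $m$ be a bound. By \eqref{eq.prod} and Proposition~\ref{P.target}, we can take $G_i:=K_m\times H^1_i\times\dots\times H^r_i$.
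\end{proof}

\section{A topological class that is not closed}
\label{sec.string}

A \emph{string graph} is the intersection graph of finitely many arcs in the plane, which may be assumed to be simple and polygonal. In this section, we construct a graph that is not a string graph but is the quotient of a string graph by an automorphism of order~$p$ for every prime~$p$. The use of such quotients to enlarge the closure is due to Kristj\'ansson \cite{Kri26b}. The obstruction behind our example is a cycle winding three times around an annulus, which is known from clustered planarity \cite{FKMP15}.

\subsection{The construction}

\begin{defn}
For $n\ge1$, the graph $F_n$ consists of the following vertices and edges. The index $m$ runs through $\Z_n$ and the index $k$ is taken modulo three.
\begin{enumerate}
\item There are two vertices $N,S$ and, for every $j\in\Z_{3n}$, a path $N\,p_j\,r_j\,q_j\,S$.
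\item For every $m$ and $k$, there is a path $r_{3m}\,a_{m,k}\,b_{m,k}\,r_{3m+1}$.
\item For every $m$, every $i\in\{0,1\}$ and every $k\in\{i,i+1\}$, there is a vertex $c^i_{m,k}$ adjacent to $r_{3m+2}$, $b_{m,k}$ and $a_{m+1,k+1}$.
\item For every $m$, both $c^0_{m,0}$ and $c^0_{m,1}$ are adjacent to both $c^1_{m,1}$ and $c^1_{m,2}$.
\end{enumerate}
\end{defn}

The graph $F_n$ has $19n+2$ vertices. The shift $m\mapsto m+1$, $j\mapsto j+3$ is an automorphism, and the quotient by its orbits is~$F_1$.

\begin{lem}
\label{L.isstring}
For $n\ge2$, the graph $F_n$ is a string graph.
\end{lem}
\begin{proof}
Put $\beta_m:=(-1)^m$ for $m=0,\dots,n-1$. In this cyclic sequence, no three consecutive terms are equal. For each $m$, define a relation $<_m$ on $\Z_3$ as follows. For $k=0,1,2$, we put $k<_mk+1$ if $\beta_{m-k}=1$, and $k+1<_mk$ otherwise. The three signs are not all equal, so $<_m$ is a linear order. Moreover,
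\begin{equation}
\label{eq.order}
i<_mi+1\quad\Longleftrightarrow\quad i+1<_{m+1}i+2\qquad(i=0,1).
\end{equation}

We draw the strings in the annulus $(\R/3n\Z)\times[0,1]$. The segment $\{j\}\times[0,1]$ is cut at the heights $1/4$ and $3/4$ into three closed pieces, which are $q_j$, $r_j$, $p_j$ from bottom to top. The strings $S$ and $N$ are arcs in the lower and upper boundary circle that meet all these segments.

All other strings lie strictly between the heights $1/4$ and $3/4$. Over the interval $[3m-\frac13,3m+\frac43]$, draw three horizontal segments indexed by~$k$, with heights ordered by~$<_m$. Cut the $k$-th one at $3m+\frac12$ into a closed left piece $a_{m,k}$ and a closed right piece~$b_{m,k}$.

The string $c^i_{m,k}$ is the graph of a function on $[3m+\frac43,3m+\frac83]$ joining the right end of $b_{m,k}$ to the left end of $a_{m+1,k+1}$. By~\eqref{eq.order}, the two strings with the same $m$ and~$i$ are in the same vertical order at both ends. Prescribe their heights at $3m+\frac53$ and $3m+\frac73$ in this order too. Do this so that both strings with $i=0$ lie above both strings with $i=1$ at the first of these points, and below them at the second. Interpolate linearly. Then the strings with equal~$i$ are disjoint and the strings with different~$i$ meet. The intersection graph of all the strings is~$F_n$.
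\end{proof}

\begin{lem}
\label{L.notstring}
The graph $F_1$ is not a string graph.
\end{lem}
\begin{proof}
Suppose that $F_1$ is represented by strings on the sphere. We omit the index~$m$ and identify the vertices with their strings. For $j\in\Z_3$, choose an arc $\rho_j\subset p_j\cup r_j\cup q_j$ from $N$ to~$S$ whose interior avoids $N\cup S$. It meets~$r_j$, because it starts in $p_j$, ends in~$q_j$, and $p_j\cap q_j=\emptyset$. The three arcs are disjoint. So, we can identify the complement of $N\cup S$ with $(\R/3\Z)\times(0,1)$ in such a way that the interior of $\rho_j$ is $\{j\}\times(0,1)$.

The string $r_j$ meets $\rho_j$ and avoids $N$, $S$ and $\rho_{j\pm1}$. Hence it lies over the interval $(j-1,j+1)$. The same is then true of each of the strings $a_k$, $b_k$, $c^i_k$ that is adjacent to~$r_j$, since it avoids these sets as well. Pass to the universal cover $\R\times(0,1)$ and consider the lifts
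$$a_k,\quad b_k,\quad c^i_k,\quad a'_k,\quad b'_k$$
lying over the intervals
$$(-1,1),\quad(0,2),\quad(1,3),\quad(2,4),\quad(3,5),$$
respectively. Here, a prime denotes translation by three. Two consecutive intervals together have length three, so two lifts over consecutive intervals meet if and only if the original strings do.

Every $a_k$ is adjacent in $F_1$ to some $c^i_{k-1}$, so its lift contains a point over $(-1,0)$. Every $b_k$ is adjacent to some $c^i_k$, so its lift contains a point over $(1,2)$. Therefore, $a_k\cup b_k$ contains an arc $\alpha_k$ from the line $\{0\}\times(0,1)$ to the line $\{1\}\times(0,1)$ whose interior lies between them. Its left end belongs to~$a_k$ and its right end to~$b_k$. The arcs $\alpha_0,\alpha_1,\alpha_2$ are disjoint, so they are linearly ordered from bottom to top. Write $k\prec l$ if $\alpha_k$ is below~$\alpha_l$. The translates $\alpha'_k$ are ordered in the same way.

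Fix $i\in\{0,1\}$. For $k\in\{i,i+1\}$, consider the path-connected set
$$Y_k:=\alpha_k\cup b_k\cup c^i_k\cup a'_{k+1}\cup\alpha'_{k+1}\subset[0,4]\times(0,1).$$
The sets $Y_i$ and $Y_{i+1}$ are disjoint. Indeed, their constituent strings over equal or consecutive intervals are distinct and non-adjacent in~$F_1$, and the remaining pairs lie over disjoint intervals. The set $Y_k$ joins the left end of $\alpha_k$, which lies on the left side of the strip, to the right end of $\alpha'_{k+1}$, which lies on its right side. Two disjoint paths across a strip have their ends in the same order on both sides. So, $i\prec i+1$ if and only if $i+1\prec i+2$.

Taking $i=0$ and $i=1$, we find that the statements $0\prec1$, $1\prec2$ and $2\prec0$ are all equivalent. This is impossible in a linear order.
\end{proof}

\subsection{The closure of string graphs}

\begin{thm}
\label{T.string}
The graph $F_1$ belongs to the closure of the class of string graphs. In particular, this class is not homomorphism distinguishing closed.
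\end{thm}
\begin{proof}
Let $p$ be a prime and $G$ a graph. The shift defines an action of $\Z_p$ on the homomorphisms $F_p\to G$. Its fixed points are the homomorphisms constant on the orbits, and these correspond to the homomorphisms $F_1\to G$. Hence
$$\hom(F_p,G)\equiv\hom(F_1,G)\pmod p.$$
Suppose that $G$ and $G'$ are homomorphism indistinguishable over string graphs. By Lemma~\ref{L.isstring}, the difference $\hom(F_1,G)-\hom(F_1,G')$ is divisible by every prime, so it is zero. The last claim follows from Lemma~\ref{L.notstring}.
\end{proof}

\begin{rem}
By \cite[Theorem~1.2]{KKSZ26}, indistinguishability over string graphs is oracularized quantum isomorphism in the commuting operator model. So, this relation preserves a count that does not come from its graph category. For ordinary quantum isomorphism this cannot happen, because planar graphs form a closed class.
\end{rem}

\end{document}
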